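\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calD}{\mathcal{D}}

\begin{document}

\title{Short Proofs for Routing without Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Why do packets reach their destination while the routes beneath them are still changing? Laekhanukit, Vetta and Wilfong proved that they do, with probability one, in a model of the Border Gateway Protocol with next-hop preferences. We give short, self-contained proofs of both cases of their result, with better bounds. Suppose first that each of the $n$ nodes rejects exactly the routes that pass through itself. Then a fair schedule reaches an equilibrium in $n$ rounds and routes every packet in $\lceil n/4\rceil$ rounds; the earlier bound was $n/3$. Suppose instead that no route is rejected. Then three rounds route every packet; the earlier bound was four, and three is best possible. Each proof is built on one extremal choice: a spanning tree of minimum rank in the first case, and a longest list of nodes in the second.
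\end{abstract}

\section{Introduction}

The {\em Stable Paths Problem} of Griffin, Shepherd and Wilfong~\cite{GSW02} asks for routes to a sink from which no node wishes to deviate. Packets, however, are sent long before the Border Gateway Protocol (BGP) has found such routes. To follow them, Laekhanukit, Vetta and Wilfong~\cite{LVW12} introduced a model in which route updates alternate with forwarding. Their main result is that every packet is eventually routed under two filtering rules, which they call {\tt Not me!} and {\tt Anything Goes!}

The difficulty is that nodes act on outdated information, and so create cycles without knowing it. For {\tt Not me!}, the proof in~\cite{LVW12} carries an auxiliary spanning tree from round to round. This tree is repaired leaf by leaf, and must be kept ``strongly stable'' on a growing set of nodes and a ``skeleton'' of the current sink-component. For {\tt Anything Goes!}, the proof decomposes the graph of first choices, colours the nodes using two nested loops, and compares the colourings produced in different rounds. We know of no simpler published proofs. Two observations allow us to remove this machinery.

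\begin{enumerate}[(1)]
\item Under {\tt Not me!}, nothing outside the sink-component needs to be remembered. A cheapest way of reconnecting the other nodes is automatically stable for them, so it can be chosen afresh in each round. Nor must the routes be kept consistent during the round: a node's intended parent cannot acquire a route through that node before the node has had its turn. What remains is to count arcs.

\item Under {\tt Anything Goes!}, only the first round needs planning. We find one set of nodes that connects itself to the sink however the other nodes behave. In the second round this set collects the packets, and in the third it delivers them.
\end{enumerate}

Several ideas are inherited. Our {\em stable forests} are the strong stability property of~\cite{LVW12} without the surrounding tree. Fixing the choice of one deepest node in each round, and charging a failed round to the nodes of a cycle, both come from that paper. So does the pattern of trapping packets and then releasing them, and our {\em safe lists} isolate the useful property of its red nodes. Optimal spanning trees were applied to next-hop preferences by Feigenbaum, Sami and Shenker~\cite{FSS04}, for welfare maximisation. No result from these papers is assumed below. The separate hardness theorem of~\cite{LVW12}, for general filters, is not treated here.

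\section{The Model and Results}

We use the model of~\cite{LVW12}. The network is a directed graph $G=(V,A)$ with $n\geq 2$ nodes. One node, the {\em sink} $r$, has no outgoing arc and can be reached from all the others. Every other node $v$ strictly ranks its out-neighbours, which we simply call its {\em neighbours}, and has a {\em filtering list} $\calD(v)\subseteq V$.

Each node selects at most one outgoing arc, and the selected arcs make up the {\em routing graph}. The nodes that reach $r$ in this graph form a tree, the {\em sink-component}. Each node $v$ also stores a {\em routing path} $\calP(v)$, which may be empty or out of date; $\calP(r)$ is always the one-node path $r$. A node is {\em clear} if its routing path is non-empty. A neighbour $w$ of $v$ is {\em valid} for $v$ if $w$ is clear and $\calP(w)$ avoids $\calD(v)$.

Time proceeds in {\em rounds}, each with three steps.
\begin{itemize}
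\item {\bf Control Plane.} The nodes other than $r$ are {\em activated} once each, in an order set by a scheduler. On activation, $v$ chooses its favourite valid neighbour $w$, selects the arc $(v,w)$, and sets $\calP(v):=v\calP(w)$. If no neighbour is valid, it sets $\calP(v):=\emptyset$.
\item {\bf Forwarding Plane.} Each packet follows the routing graph for $n$ hops, or until there is no arc to follow. It is {\em routed} when it arrives at $r$.
\item {\bf Route-Verification.} Each $\calP(v)$ is reset to the path from $v$ to $r$ in the routing graph, or to $\emptyset$ if there is none.
\end{itemize}
The initial routing graph is arbitrary, with verified routing paths, and packets may start at any nodes. Thus, when a round begins, the clear nodes are exactly those of the sink-component. A {\em schedule} specifies the order for each round; it is fair because every node has one turn per round. A round is {\em perfect} if its final routing graph is a spanning tree, and {\em imperfect} otherwise. A perfect round routes every packet in the network.

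The two filtering rules are {\tt Not me!}, where $\calD(v)=\{v\}$ for all $v$, and {\tt Anything Goes!}, where $\calD(v)=\emptyset$ for all $v$.

\subsection{Our Results.}

The first theorem, proved in Section~\ref{sec:not-me}, strengthens Theorems~3 and~16 of~\cite{LVW12}. There, the stated bound is $\lfloor n/3\rfloor$ for both the number of imperfect rounds and the routing time; the Appendix compares the bounds for small $n$.

\begin{theorem}\label{thm:not-me}
Under {\tt Not me!}, from any initial routing graph, some schedule reaches a spanning tree in equilibrium within $n$ rounds and has at most $\lfloor (n-1)/4\rfloor$ imperfect rounds. In particular, it routes every packet within $\lceil n/4\rceil$ rounds.
\end{theorem}

The second, proved in Section~\ref{sec:anything}, saves a round in Theorem~4 of~\cite{LVW12}.

\begin{theorem}\label{thm:anything}
Under {\tt Anything Goes!}, from any initial routing graph, some schedule routes every packet within three rounds, whether or not an equilibrium exists.
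\end{theorem}

\begin{corollary}
Under either rule, if the orders are drawn independently and uniformly at random, then every packet is routed with probability one.
\end{corollary}

\begin{proof}
Let $m=\max\{3,n\}$. Whatever has happened so far, the next $m$ orders agree with a schedule that routes every packet with probability at least $((n-1)!)^{-m}$. So the probability that a packet remains after $jm$ rounds tends to zero as $j\to\infty$.
\end{proof}

\section{Empty Filters: Anything-Goes!}\label{sec:anything}

With empty filtering lists, an activated node just chooses its favourite clear neighbour. Let $K$ be the set of nodes that are clear at the start of the first round.

Consider a list $r=v_0,v_1,\ldots,v_\ell$ of distinct nodes, and let $R$ be its node set. We call the list {\em safe} if, for each $i\geq 1$, the favourite neighbour of $v_i$ in
\[
X_i=K\cup (V-R)\cup\{v_0,\ldots,v_{i-1}\}
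\]
exists and is one of $v_0,\ldots,v_{i-1}$. In words, $v_i$ picks an earlier node even when all the unlisted nodes are on offer. The list consisting of $r$ alone is safe. Fix a {\bf longest} safe list.

\subsection{The First Round.}

\begin{lemma}\label{lem:first}
The first round can be ordered so that the resulting sink-component has node set $R$.
\end{lemma}

\begin{proof}
As long as possible, activate a not yet activated node outside $R$ whose favourite clear neighbour exists and lies outside $R$. Let $B$ be the set of nodes so activated, and let $U=V-R-B$. The clear nodes are now $K\cup B$. Since we have stopped,
\begin{equation}\label{eq:stuck}
\text{if a node of $U$ has a neighbour in $K\cup B$, then its favourite such neighbour is in $R$.}
\end{equation}

We claim that $U$ is empty. Follow a path from any node of $U$ towards $r$, until it is about to leave $U$. The current node has a neighbour in $R\cup B$, and hence, by~\eqref{eq:stuck}, a neighbour in $R$. So every node of $U$ can reach $R$ within $G[R\cup U]$. Append the nodes of $U$ to the list in increasing order of their distance to $R$ in that subgraph.

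The extended list is safe. For an old member $v_i$, the set $X_i$ can only shrink, and it retains the earlier nodes. A new member has an earlier neighbour, and chooses among the earlier nodes and $K\cup B$. If its favourite lies in $K\cup B$, then it lies in $R$ by~\eqref{eq:stuck}; so its favourite is an earlier node in any case. As our list was longest, $U=\emptyset$.

Now activate $v_1,\ldots,v_\ell$ in order. When $v_i$ is activated, the set of clear nodes is $X_i$, so it chooses an earlier node. Thus every node of $R$ reaches $r$. No node outside $R$ does, as each of them chose a node outside $R$.
\end{proof}

\subsection{Collecting and Delivering the Packets.}

\begin{proof}[Proof of Theorem~\ref{thm:anything}]
Order the first round as in Lemma~\ref{lem:first}. By safety,
\begin{equation}\label{eq:safe}
\text{each $v_i$ with $i\geq1$ prefers some earlier node of the list to all its neighbours outside $R$.}
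\end{equation}
In particular, the first choice of $v_i$ lies in $R$.

The second round begins with exactly $R$ clear. Activate $v_1,\ldots,v_\ell$; each takes its first choice, so no selected arc leaves $R$. Then activate the remaining nodes in increasing order of distance to $R$ in $G$. Each has a clear neighbour, and so chooses a node of $R$ or a node activated before it. Hence every packet enters $R$ within $n$ hops and stays there.

Let $Z$ be the set of nodes of $R$ that are clear when the third round begins. These are the nodes of $R$ whose first-choice arcs lead to $r$. Activate $v_1,\ldots,v_\ell$ in order, and then the rest in any order. By~\eqref{eq:safe} and induction, each $v_i$ chooses a clear node of $R$, which is either earlier in the list or in $Z$. The nodes of $Z-\{r\}$ keep their first choices, so they still reach $r$. By induction along the list, all of $R$ reaches $r$, and every packet is routed.
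\end{proof}

\section{Loop Detection: Not-Me!}\label{sec:not-me}

Now a node rejects any routing path on which it lies. Consequently, no routing path ever repeats a node.

A {\em forest} is an acyclic set of arcs of $G$, with at most one arc leaving each node. It partitions $V$ into trees, possibly single nodes, each directed towards its {\em root}. If $(u,p)$ is an arc of the forest, then $p$ is the {\em parent} of $u$. The {\em descendants} of $u$ are the other nodes with a path to $u$ in the forest. A {\em top-down} order on a tree puts parents before their children.

We call a forest {\em stable} if, for each of its arcs $(u,p)$, every neighbour that $u$ prefers to $p$ is a descendant of $u$ in that forest. The empty forest is stable, and so is any collection of whole trees of a stable forest. If a round ends with a stable spanning tree, then the network is in equilibrium: the valid neighbours of a node are its non-descendants, so no later activation changes anything.

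The plan is to keep a stable forest inside the sink-component, and to count the arcs of the sink-component that it omits. While this count is positive, each round will reduce it, and an imperfect round will reduce it by at least four. Throughout, $T$ is the arc set and $K$ the node set of the sink-component at the start of the round in question.

\subsection{Parents Stay Valid.}

\begin{lemma}[Parent Lemma]\label{lem:parent}
Let $S\supseteq T$ be a spanning tree. Suppose that every node whose parent in $S$ lies outside $K$ is activated after that parent. Then, at the moment a node $u$ is activated,
\begin{enumerate}[(a)]
\item its parent in $S$ is valid for it, and
\item its descendants in $S$ that have not yet been activated are not valid for it.
\end{enumerate}
\end{lemma}

\begin{proof}
At the start of the round, every non-empty routing path is a path to $r$ in $S$. This gives~(b).

We prove (a) by induction along the order. The parent $p$ of $u$ is clear: either it has been activated and had a valid choice, or it has not and lies in $K$. Until $u$ is activated, any routing path containing $u$ continues from $u$ to $p$. Indeed, this holds initially, and an activation only puts a node other than $u$ in front of an existing path. So if $\calP(p)$ contained $u$, it would contain $p$ twice.
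\end{proof}

\subsection{Routing Every Packet in $\lceil n/4\rceil$ Rounds.}

\begin{lemma}[Progress Lemma]\label{lem:progress}
Let $F\subseteq T$ be a stable forest, and let $k=|T-F|$. The round can be ordered so that the new sink-component $T'$ satisfies the following.
\begin{itemize}
\item If $k=0$, then $T'$ is a stable spanning tree.
\item If $k>0$, then $T'$ contains a stable forest $F'$ with $|T'-F'|\leq k-1$. If, moreover, the round is imperfect, then $|T'-F'|\leq k-4$.
\end{itemize}
\end{lemma}

\begin{proof}
Give an arc $(u,p)$ rank $j$ if $p$ is the $j$-th choice of $u$. Since every node can reach $r$, some spanning tree contains $T$. Let $S$ be such a tree of {\bf minimum total rank}, and put
\[
H=F\cup(S-T).
\]
A node $u\notin K$ prefers only descendants in $S$ to its parent, for otherwise redirecting its arc would give a cheaper tree. All these descendants lie outside $K$, so their paths to $u$ lie in $S-T$. Hence $H$ is stable. Its roots are $r$ and the tails of the $k$ arcs of $T-F$, and they all lie in $K$.

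If $k=0$, then $H=S$. Activate the nodes top-down. By the Parent Lemma and stability, each chooses its parent, so $T'=S$. Assume from now on that $k>0$.

\medskip\noindent{\em The order.}
Let $v$ be a root of $H$ that is farthest from $r$ in $S$. Then $v\neq r$, and the tree of $H$ rooted at $v$ consists of $v$ and all its descendants in $S$. Let $w$ be the favourite neighbour of $v$ outside this tree; the parent of $v$ in $S$ shows that there is one. Then
\[
H'=H\cup\{(v,w)\}
\]
is a stable forest, with $k-1$ roots other than $r$. Number the trees of $H$ as $H_1,\ldots,H_{k+1}$, with $w$ in $H_1$ and $v$ in $H_2$, and let $b$ be the root of $H_1$. Activate the nodes in the order
\[
H_1-b,\quad H_2,\quad H_3,\quad\ldots,\quad H_{k+1},\quad b,
\]
taking each tree top-down and skipping the sink. The Parent Lemma applies: an arc of $S$ whose head is outside $K$ belongs to $H$, and its head is not $b$. So every activated node selects an arc.

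\medskip\noindent{\em The new routing graph contains $H'$.}
Each non-root of $H$ is activated before its descendants in $H$. By the Parent Lemma and stability, it chooses its parent. Only such nodes precede $v$, and $w$ is either one of them or is $b\in K$. So, when $v$ is activated, $\calP(w)$ is the path from $w$ to $r$ in $S$, which avoids $v$. The neighbours that $v$ prefers to $w$ are descendants of $v$ that have not yet been activated, and are therefore not valid. Thus $v$ chooses $w$.

\medskip\noindent{\em Every cycle of the new routing graph contains at least three roots of $H'$.}
Call the trees of $H'$ {\em blocks}. Whenever the root of any block is about to be activated,
\begin{equation}\label{eq:fresh}
\text{each non-empty $\calP(x)$ ends with the current routing path of the root of the block of $x$.}
\end{equation}
To see this, note that at such a moment each block is of one of two kinds. It may be a tree $H_i$, $i\geq3$, that the order has not yet reached; then its non-empty routing paths still follow $S$. Otherwise, each of its non-roots has already put itself in front of the path of its parent in $H'$, and that parent has not been activated since.

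By~\eqref{eq:fresh}, no root chooses a node in its own block. Next, suppose that a root $a$ chooses a node in the block of a root $c$ that is activated later. By~\eqref{eq:fresh}, the new path $\calP(a)$ contains $c$. By~\eqref{eq:fresh} again, when $c$ is activated, it lies on the routing path of every clear node in the block of $a$. So $c$ does not choose a node of that block. Finally, $H'$ is acyclic, and a cycle that enters a block must follow it to its root. Thus no cycle contains zero, one or two roots.

\medskip\noindent{\em The count.}
Each block lies wholly inside or wholly outside the new sink-component. Hence $F'=H'\cap T'$ is stable, and $|T'-F'|$ is the number of roots of $H'$, other than $r$, in that component. This number is at most $k-1$. If the round is imperfect, then the routing graph has a cycle, because every node other than $r$ has selected an arc. At least three of the $k-1$ roots lie on this cycle, and so $|T'-F'|\leq k-4$.
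\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:not-me}]
Begin with $F=\emptyset$, so that $k\leq n-1$, and apply the Progress Lemma in every round. After at most $n-1$ rounds we have $k=0$. The next round is perfect and ends with a stable spanning tree, which never changes again. Each imperfect round reduces $k$ by at least four, so there are at most $\lfloor (n-1)/4\rfloor$ of them. Therefore one of the first $\lfloor (n-1)/4\rfloor+1=\lceil n/4\rceil$ rounds is perfect, and it routes every packet.
\end{proof}

\section*{Appendix: Small Networks and Model Technicalities.}

The proofs above do not depend on the following remarks, which compare our statements with those of~\cite{LVW12}.

\begin{itemize}

\item {\bf Small Networks.}
The bound $\lfloor(n-1)/4\rfloor$ on imperfect rounds is always at most $\lfloor n/3\rfloor$. For the routing time, $\lceil n/4\rceil\leq(n+3)/4\leq n/3$ when $n\geq9$, and $\lceil n/4\rceil=\lfloor n/3\rfloor$ for $n=3,4,6,7,8$. So Theorem~\ref{thm:not-me} gives the routing time stated in~\cite{LVW12} for every $n$ except $2$ and $5$. In those two cases the stated time is one round too small, and ours is optimal.

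For $n=2$, a round is plainly needed. For $n=5$, take the sink and two pairs $\{a_1,a_2\}$ and $\{b_1,b_2\}$. Each of the four nodes ranks its partner first, then the nodes of the other pair, and $r$ last. Initially, all four select $r$. Fix any order for the first round. If $y$ is the earlier node of a pair $\{y,y'\}$, then $\calP(y)$ is $yr$ before its activation and $yy'r$ afterwards. So $y$ is valid for both nodes of the other pair throughout. Hence no node chooses $r$, and the first round routes nothing.

\item {\bf Three Rounds are Necessary.}
In the same network, delete the arcs from $\{b_1,b_2\}$ to $\{a_1,a_2\}$, and use empty filtering lists. Initially, let $a_1$ and $a_2$ select $r$, and let $b_1$ and $b_2$ select nothing. Whatever the order, in the first round $a_1$ and $a_2$ choose each other, while $b_1$ and $b_2$ join the sink-component. In the second round $b_1$ and $b_2$ are clear throughout, so no node chooses $r$. The packets that started at $a_1$ and $a_2$ need a third round.

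\item {\bf Packets on Cycles.}
In~\cite{LVW12}, an adversary may move a trapped packet to any node of its cycle between rounds. This affects neither proof. A perfect round routes packets from every position, and in the second round of Theorem~\ref{thm:anything} every cycle lies in $R$.

\item {\bf Computing the Schedules.}
Both extremal choices can be replaced by local improvement. For Theorem~\ref{thm:not-me}, it suffices that $S$ cannot be made cheaper by redirecting one arc outside $T$; as the total rank is a positive integer below $n^2$, fewer than $n^2$ redirections are needed. For Theorem~\ref{thm:anything}, simulating the proof of Lemma~\ref{lem:first} on any safe list either finds the required order or lengthens the list. Thus both schedules can be computed in polynomial time.

\end{itemize}

\end{document}
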